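\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\back}{\backslash}

\begin{document}

\title{Gluing residuated lattices by way of a quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galatos and Ugolini on gluing two integral residuated lattices over a congruence filter and a lattice ideal. The nontrivial instances of associativity and residuation that involve both components are all read off from one algebra, the quotient of the lower component by the filter. The argument shows that two of the original hypotheses are superfluous. With one further case, it also applies when the intersection of the components is not closed under divisions, as happens for generalized rotations.
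\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Building a lattice from two overlapping pieces is a technique that goes back to Hall and Dilworth \cite{HD}. Its most familiar counterpart for residuated structures is the ordinal sum, or $1$-sum, in which the pieces share only the unit \cite{Fe,GJKO}. Galatos and Ugolini \cite{GU} allow two integral residuated lattices $\alg B$ and $\alg C$ to share a congruence filter $F$ and a lattice ideal $I$. Their main result \cite[Theorem 3.10]{GU} says that, under suitable compatibility conditions, $B\cup C$ is again an integral residuated lattice. They also glue partial algebras that meet only in the unit. That construction has been extended by Giustarini and Ugolini \cite{GiU}, and is not considered here.

The only proof of the gluing theorem that we know of is the original one. It first establishes a list of properties of the operators $\sigma$ and $\gamma$, which select the least and the greatest element of a class modulo $F$. It then splits $B\cup C$ into four layers and checks associativity and residuation according to the layers of the three variables. For each law there are eighteen mixed configurations, which are handled in groups.

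We replace this analysis by two observations. The first is that $I$ is a union of classes modulo $F$, so that $C-I$ is closed under products unless $B\subseteq C$. We can therefore extend the quotient map $B\to B/F$ to a multiplicative map on $B\cup C$, by sending all of $C-I$ to the unit. The second is that this map loses no information about the new products, since each of them is the least element of its class. Associativity and residuation are then inherited from $\alg B/F$.

The construction itself is that of \cite{GU}, and we indicate below which calculations have antecedents there. Obtaining associativity from a multiplicative map that is injective on a semigroup ideal is in the spirit of Clifford's extensions by partial homomorphisms \cite{Cl,GP}. The theorem is proved in Sections \ref{sec:compatible} and \ref{sec:gluing}, without using any result of \cite{GU}. Section \ref{sec:variation} is a supplement, in which we relax the condition on $B\cap C$.

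\medskip

An \emph{integral residuated lattice}, or \emph{IRL}, is a lattice with a monoid operation whose unit $1$ is the top element, and with two divisions such that
\[
xy\le z\iff y\le x\back z\iff x\le z/y .
\]
Thus the order and the product determine all the operations. In an IRL we have $xy\le x\wedge y$ and $z\le x\back z$, and $x\le z$ holds iff $z/x=1$.

A \emph{congruence filter} of an IRL $\alg B$ is a nonempty upset $F$ that is closed under products and contains the conjugates $y\back fy$ and $yf/y$ for all $f\in F$, $y\in B$. Such a set is the class of $1$ of a unique congruence \cite{BT,GJKO}. We write $[x]$ for the class of $x$ and $\alg B/F$ for the quotient, which is an IRL. In particular, $[x]\le[z]$ iff $z/x\in F$. All our hypotheses are left--right symmetric, so we prove only one statement of each symmetric pair.

\section{The components of a gluing}\label{sec:compatible}

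\subsection{Compatibility}

We work in the setting of \cite[Section 3]{GU}. Let $\alg B$ and $\alg C$ be IRLs whose intersection is the disjoint union of $F$ and $I$. In each of the two algebras, $F$ is a congruence filter strictly above all other elements, and $I$ is a lattice ideal, possibly empty, strictly below all other elements. Put
\[
B^-=B-(F\cup I),\qquad C^-=C-(F\cup I),\qquad L=I\cup B^-,\qquad U=C^-\cup F .
\]
Classes $[x]$ are always taken in $\alg B$. Since $F$ is a class, $L$ is a union of classes.

A \emph{gluing of $\alg B$ and $\alg C$ over $F$ and $I$} is an IRL on $B\cup C$ with the following properties: its layers are ordered as $I<B^-<C^-<F$; the set $F$ is a congruence filter and $I$ is a lattice ideal; $\alg B$ is a subalgebra except possibly for $\vee$; and $\alg C$ is a subalgebra except possibly for $\wedge$. As a poset, a gluing is thus the ordinal sum of $L$ and $U$.

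If $c,d\in C^-$ and $cd\in I$, then $c$ is a \emph{left} and $d$ is a \emph{right $I$-divisor}.

\begin{definition}[\cite{GU}]
The quadruple $(\alg B,F,\alg C,I)$ is \emph{compatible} if the following hold.
\begin{enumerate}
\item[(Q1)] $F\cup I$ is a common subalgebra of $\alg B$ and $\alg C$.
\item[(Q2)] For each $x\in L$, the class $[x]$ has a least element $\sigma(x)$.
\item[(Q3)] If some element of $C^-$ is neither a left nor a right $I$-divisor, then for each $x\in L$ the class $[x]$ has a greatest element $\gamma(x)$.
\item[(Q4)] If $u,v\in U$ and $uv\in I$, then $(uv)b=b(uv)=\sigma(b)$ for all $b\in B^-$.
\item[(Q5)] If the join in $\alg B$ of two elements of $L$ lies in $F$, then $U$ has a least element. If the meet in $\alg C$ of two elements of $U$ lies in $I$, then $L$ has a greatest element.
\item[(Q6)] The elements $\ell(c)=\max\{c\back i:i\in I\}$ and $r(d)=\max\{i/d:i\in I\}$ exist for every left $I$-divisor $c$ and every right $I$-divisor $d$.
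\item[(Q7)] The set $\sigma[L]$ is closed under multiplication by elements of $L$ on either side.
\end{enumerate}
\end{definition}

Until the end of Section \ref{sec:gluing} we assume only (Q1)--(Q5).

\subsection{Classes and products}

We begin with the way the endpoints of a class reflect the order of $\alg B/F$. The identities in (2) appear in \cite[Lemma 2.5]{GU}, where they are deduced from (Q7). Here they show that (Q7) is automatic.

\begin{lemma}\label{lem:classes}
Let $x\in L$ and $y,z\in B$.
\begin{enumerate}
\item $\sigma(x)\le z$ iff $[x]\le[z]$. If $\gamma(x)$ exists, then $z\le\gamma(x)$ iff $[z]\le[x]$.
\item $\sigma(x)y=\sigma(xy)$ and $y\sigma(x)=\sigma(yx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $[x]\le[z]$, then $x\wedge z\in[x]$, so $\sigma(x)\le z$. The converse holds because the quotient map is monotone. The claim about $\gamma$ is dual.

(2) By (1), for every $z\in B$,
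\[
\sigma(x)y\le z\iff\sigma(x)\le z/y\iff[x]\le[z]/[y]\iff[xy]\le[z]\iff\sigma(xy)\le z.\qedhere
\]
\end{proof}

For gluings, the next lemma is the uniqueness argument of \cite[Lemmas 2.2 and 3.3]{GU}. The same calculation works inside $\alg C$, before any gluing is known to exist.

\begin{lemma}\label{lem:forced}
Let $\alg E$ be either $\alg C$ or a gluing of $\alg B$ and $\alg C$ over $F$ and $I$. Then $cx=xc=\sigma(x)$ in $\alg E$ for all $c\in C^-$ and $x\in L\cap E$.
\end{lemma}

\begin{proof}
For $z\in L\cap E$, the element $z/x$ is the same in $\alg E$ as in $\alg B$, by (Q1) or by the definition of a gluing. As it belongs to $B$, it is above $c$ iff it is in $F$. Hence
\[
cx\le z\iff c\le z/x\iff z/x\in F\iff\sigma(x)\le z .
\]
Both $cx$ and $\sigma(x)$ are below $x$, so they lie in $L\cap E$ and may be substituted for $z$.
\end{proof}

\begin{lemma}\label{lem:saturated}
The ideal $I$ is a union of classes. If $B^-\neq\emptyset$, then $U$ is closed under products; in particular, there are no $I$-divisors.
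\end{lemma}

\begin{proof}
Let $i\in I$ and $x\in[i]$. Then $f=i/x$ is in $F$, and $x\le f\back i$. The element $f\back i$ lies in $F\cup I$ by (Q1), and its class is $[1]\back[i]=[i]\neq F$. So $f\back i\in I$, and hence $x\in I$.

Now let $b\in B^-$ and $u,v\in U$. If $uv\in I$, then (Q4) gives $\sigma(b)=(uv)b\le uv$. Thus $\sigma(b)\in I$, and the first part yields $b\in I$, a contradiction.
\end{proof}

\section{The gluing theorem}\label{sec:gluing}

\subsection{The construction}

Let $P=(F,I)$. The algebra $\alg D=\alg B\oplus_P\alg C$ of \cite{GU} has universe $B\cup C$, and we order it as the ordinal sum of $L$ and $U$. Its product and divisions extend those of $\alg B$ and $\alg C$. For $b\in B^-$ and $c\in C^-$ they are given by
\[
bc=cb=\sigma(b),\qquad b\back c=c/b=1,
\]
\[
c\back b=\begin{cases}\ell(c)&\text{if $c$ is a left $I$-divisor,}\\ \gamma(b)&\text{otherwise,}\end{cases}
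\qquad
b/c=\begin{cases}r(c)&\text{if $c$ is a right $I$-divisor,}\\ \gamma(b)&\text{otherwise.}\end{cases}
\]
The lattice operations are those of $\alg B$ and $\alg C$, completed by $b\wedge c=b$ and $b\vee c=c$, with two exceptions. A join of elements of $B^-$ that lies in $F$ is replaced by $\min U$, and a meet of elements of $C^-$ that lies in $I$ is replaced by $\max L$.

\subsection{Existence and uniqueness}

\begin{theorem}[Galatos and Ugolini]\label{thm:main}
For every compatible quadruple $(\alg B,F,\alg C,I)$, the algebra $\alg B\oplus_P\alg C$ is the unique gluing of $\alg B$ and $\alg C$ over $F$ and $I$. Conditions \textup{(Q6)} and \textup{(Q7)} may be omitted.
\end{theorem}

\begin{proof}
\emph{The lattice.} The set $L$ is a downset of both $B$ and $D$. So the $\alg B$-meet of two elements of $L$ is their infimum in $D$, and their $\alg B$-join is their supremum if it lies in $L$. If it does not, their set of upper bounds is $U$, which has a least element by (Q5). The dual argument applies to pairs in $U$, and all other pairs are comparable. Thus $\wedge$ and $\vee$ are the infimum and supremum of the order. Also, $1$ is the top and the unit.

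If $B^-$ or $C^-$ is empty, it follows that $\alg D$ is $\alg C$ or $\alg B$, and we are done. Assume that neither is empty. By Lemma \ref{lem:saturated} there are no $I$-divisors, so $\gamma$ is defined on $L$ by (Q3). The definition of the product and Lemma \ref{lem:forced} for $\alg C$ give
\begin{equation}\label{eq:mixed}
cx=xc=\sigma(x)\qquad(c\in C^-,\ x\in L).
\end{equation}

\emph{The quotient map.} Define $q\colon D\to B/F$ by $q(x)=[x]$ on $B$ and $q(c)=[1]$ on $C^-$, and let $K=C^-\cup\sigma[L]$. We have the following three facts.
\begin{enumerate}
\item[(a)] \emph{The map $q$ preserves products.} This is clear for pairs in $B$. For pairs in $U$ it holds because $U$ is closed under products and is sent to $[1]$. The other pairs are covered by \eqref{eq:mixed}.
\item[(b)] \emph{A product with a factor in $L$ is in $L$, and a product with a factor in $K$ is in $K$.} Every product is below its factors, which gives the first claim. Since $U$ is closed under products, it also shows that products between $C^-$ and $U$ lie in $C^-$. The other products with a factor in $K$ lie in $\sigma[L]$, by \eqref{eq:mixed} and Lemma \ref{lem:classes}(2).
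\item[(c)] \emph{Let $y\in D$ and $w\in B$. If $y\in K$ or $w\in\gamma[L]$, then $y\le w$ iff $q(y)\le q(w)$.} For $y\in B$ this is Lemma \ref{lem:classes}(1). For $y\in C^-$ both sides say that $w\in F$.
\end{enumerate}

\emph{Associativity.} A triple $x,y,z$ with no entry in $C^-$ lies in $\alg B$, and one with no entry in $L$ lies in $\alg C$. For any other triple, (b) places both $(xy)z$ and $x(yz)$ in $K\cap L=\sigma[L]$. By (a), they are then both the least element of the class $q(x)q(y)q(z)$.

\emph{Residuation.} We show that $xy\le z$ iff $y\le x\back z$. Let $z\in U$. If $x$ or $y$ is in $L$, then both inequalities are true, and otherwise all three elements are in $\alg C$.

Now let $z\in L$. Put $w=x\back^{\alg B}z$ if $x\in B$, and $w=\gamma(z)$ if $x\in C^-$. Either way, $q(w)=q(x)\back q(z)$. If $x,y\in B$, then $xy\le z$ iff $y\le w$ by residuation in $\alg B$. If not, then $xy\in K$, and moreover $y\in K$ or $w\in\gamma[L]$. So (a) and (c) give
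\[
xy\le z\iff q(x)q(y)\le q(z)\iff q(y)\le q(w)\iff y\le w .
\]
The element $w$ is $x\back z$ by definition, except when $x\in C^-$ and $z\in I$. In that case $w\in I$ by Lemma \ref{lem:saturated}, so $w$ is the greatest $y\in C$ with $xy\le z$, and again $w=x\back z$.

\emph{Conclusion.} We have shown that $\alg D$ is an IRL. By construction it has the required order and subreducts, and $I$ is a lattice ideal. Every conjugate of an element of $F$ is computed in $\alg B$ or in $\alg C$, so $F$ is a congruence filter of $\alg D$. Finally, any gluing has the same order as $\alg D$ and, by Lemma \ref{lem:forced}, the same product. It is therefore equal to $\alg D$.
\end{proof}

The case $I=\emptyset$ is the gluing over a filter of \cite[Theorem 2.8]{GU}. In fact, every nontrivial instance of the theorem is of this kind.

\begin{corollary}
If $B^-\ne\emptyset$, then $U$ is the universe of a subalgebra $\alg U$ of $\alg C$, and $\alg B\oplus_P\alg C$ is the gluing of $\alg B$ and $\alg U$ over $F$ and the empty ideal.
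\end{corollary}

\begin{proof}
By Lemma \ref{lem:saturated}, $U$ is a nonempty upset closed under products. By integrality it is closed under all the operations of $\alg C$. Since $B\cap U=F$ and $B\cup U=D$, the rest follows from Theorem \ref{thm:main}.
\end{proof}

\section{A variation with $I$-divisors}\label{sec:variation}

Lemma \ref{lem:saturated} shows that, under (Q1), the clauses of the construction that involve $\ell$ and $r$ are never used. They do matter when the intersection is not closed under divisions. For example, consider the commutative chains $B=\{0<b<f<1\}$ and $C=\{0<c<f<1\}$ with
\[
f^2=f,\qquad fb=b^2=0,\qquad fc=c,\qquad c^2=0,
\]
and let $F=\{f,1\}$ and $I=\{0\}$. Setting $cb=\sigma(b)=0$ produces the five-element nilpotent minimum chain, in which $c\back b=\ell(c)=c$. Here (Q1) fails, because $f\back 0$ is $b$ in $\alg B$ and $0$ in $\alg C$.

Our proof extends to such examples, provided that the divisions of $\alg C$ with numerator in $I$ are allowed to change. We keep the setting of Section \ref{sec:compatible} and replace (Q1) and (Q3) by the following conditions.
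\begin{enumerate}
\item[(Q1$'$)] The orders and the products of $\alg B$ and $\alg C$ agree on $F\cup I$. Moreover, $cf,fc\in C^-$ and $ci=ic=\sigma(i)$ for all $c\in C^-$, $f\in F$ and $i\in I$.
\item[(Q3$'$)] For $z\in L$, the element $\gamma(z)$ exists whenever there is $c\in C^-$ such that $cC^-$ or $C^-c$ contains no element $\le z$.
\end{enumerate}

\begin{proposition}\label{prop:variation}
Assume \textup{(Q1$'$)}, \textup{(Q2)}, \textup{(Q3$'$)} and \textup{(Q4)--(Q6)}. Then the order and the product of Section \ref{sec:gluing} make $B\cup C$ an IRL. Its operations are as described there, except that the divisions of $\alg C$ with numerator in $I$ need not be preserved.
\end{proposition}

\begin{proof}
We follow the proof of Theorem \ref{thm:main}. The lattice argument is unchanged, \eqref{eq:mixed} holds by (Q1$'$), and (c) holds for those values of $\gamma$ that exist. By (Q1$'$), a product of two elements of $U$ can leave $U$ only if both are in $C^-$. Hence (a) and (b) remain valid except for products $cd\in I$ with $c,d\in C^-$.

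A triple that is contained neither in $B$ nor in $C$ has an entry $b\in B^-$. It gives rise to an exceptional product only if it is $(c,d,b)$ or $(b,c,d)$. In these cases both bracketings equal $\sigma(b)$, by (Q4) and \eqref{eq:mixed}. This proves associativity.

The argument for residuation is unchanged when $z\in U$. (The divisions of $\alg B$ and $\alg C$ agree on $F$, as they are determined by the order and product of $F$.) For $z\in L$ and $x\in B$ it again gives the residual $x\back^{\alg B}z$. So let $z\in L$ and $x\in C^-$.

Suppose that no $d\in C^-$ satisfies $xd\le z$. Then $\gamma(z)$ exists by (Q3$'$), and $xy\le z$ iff $y\le\gamma(z)$. Indeed, the earlier argument applies to $y\in B$, and both sides are false for $y\in C^-$.

Suppose instead that $xd\le z$ for some $d\in C^-$, so that $xd\in I$. Every $y\in L$ satisfies $xy\le xd\le z$. For $y\in I$ this is monotonicity in $\alg C$, and for $y\in B^-$ we have $xy=\sigma(y)=(xd)y$ by (Q4). Put $w=x\back^{\alg C}z$ if $z\in I$, and $w=\ell(x)$ if $z\in B^-$. For $y\in U$ we then have $xy\le z$ iff $y\le w$; when $z\in B^-$, both sides say that $xy\in I$. In particular $d\le w$, so $w$ is above $L$, and the equivalence holds for all $y$.
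\end{proof}

The proposition applies to the generalized $n$-rotations of \cite[Section 6.1]{GU}, of which the example above is an instance. There $\alg B$ is a generalized disconnected rotation of an IRL $\alg A$, and $\alg C$ is the $1$-sum of a finite \L ukasiewicz chain and $\alg A$, with $F=A$ and $I=\{0\}$. The set $L$ is a single class with least element $0$, and $cf=fc=c$ for $c\in C^-$ and $f\in F$. This gives (Q1$'$), (Q2) and (Q4). The atom of $\alg C$ is the least element of $U$ and annihilates $C^-$ on both sides, which gives (Q5) and makes (Q3$'$) vacuous. Finally, (Q6) holds because $I$ has only one element.

\end{document}
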